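# Computing the nonabelian Hodge correspondence in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the nonabelian Hodge correspondence on a compact Riemann surface to $N$ binary digits. Starting from an arbitrary representation, it runs in time polynomial in $N$, the rank, the genus and the size of the data. Starting from a Higgs bundle, the running time is also polynomial in a condition number, which we bound on the Hitchin section. We deduce polynomial time algorithms for equivariant harmonic maps and for Hitchin representations. The proof rests on a perturbation of Hitchin's equations that turns out to be a semidefinite program.

**Key words and phrases:** Harmonic maps · Higgs bundles · Nonabelian Hodge correspondence · Convexity · Semidefinite programming · Computational complexity

**Mathematics Subject Classification:** Primary: 58E20; Secondary: 53C07 · 90C22 · 68Q25

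## Introduction

On a compact Riemann surface $X$, the nonabelian Hodge correspondence identifies semisimple representations $\rho\colon\pi_1X\to \mathrm{GL}_r(\mathbb C)$ with polystable Higgs bundles of rank $r$ and degree zero. It is due to Hitchin, Donaldson, Corlette and Simpson [Hit87, Don87, Cor88, Sim88]. In either direction one must solve a nonlinear elliptic system for a Hermitian metric. When $\rho$ is given, this metric is an equivariant harmonic map $H\colon\tilde X\to \mathrm{GL}_r(\mathbb C)/\mathrm U(r)$:
$$\partial_{\bar z}(H^{-1}H_z)+\partial_z(H^{-1}H_{\bar z})=0 .$$

Gaster, Loustau and Monsaingeon [GLM18] asked whether the correspondence can be explored by computer. For two-dimensional targets they proved that a discrete energy is strongly convex, so that its gradient flow converges exponentially on a fixed mesh. The sequel [GLM19] proves convergence under refinement of the mesh. Geodesic finite elements [GHS15] and balanced metrics [GR17] give other approximations. However, a scheme whose error is a fixed power of the resolution needs exponentially many unknowns to produce $N$ digits. Moreover, strong convexity degenerates near reducible representations. Dumas and Neitzke [DN20] have tested a fast method for polynomial Higgs bundles on the plane, but its validity is conjectural. Polynomial bounds are known for conformal maps of polygons [Bis10] and for finite-dimensional analogs such as operator scaling [AGLOW18]. We are not aware of one in the literature for the correspondence itself.

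Let us now state the main results. The input is a *presentation of size $M$* (Definition 2.1). The number $M$ bounds the rank, the number and distortion of the charts, the norm of the Higgs field, and the logarithm of the norm of the transition matrices.

**Theorem** (Theorem 6.1). *There is a deterministic algorithm which, given a flat bundle or a semistable Higgs bundle of degree zero, computes the corresponding solution of Hitchin's equations with error at most $2^{-N}$. For flat bundles, its running time is polynomial in $M$ and $N$. For Higgs bundles, it is polynomial in $M$, $N$ and $\beta$, where $-\beta$ is the infimum of Donaldson's functional.*

There is no hypothesis of irreducibility or stability, so the bound holds at the singular points of the moduli spaces too. The condition number $\beta$ is the analog of the logarithmic capacity in [BFGOWW19], and it is finite exactly for semistable bundles. We do not bound it in terms of bit size for general Higgs bundles. The next two results involve no condition number.

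**Theorem** (Corollary 6.2). *Let $\rho$ be Fuchsian, or semisimple with entries in $\mathbb Q(\mathrm i)$. A $\rho$-equivariant harmonic map can be computed to $N$ digits in polynomial time.*

**Theorem** (Corollary 6.5). *The Hitchin representation associated with holomorphic differentials $q_2,\dots,q_r$ on $X$ can be computed to $N$ digits in polynomial time.*

The Fuchsian case is the problem treated in [GLM18]. Our polynomials have large degree, and we make no claim about practical performance.

The method uses ordinary convexity in the cone of Hermitian matrices in place of geodesic convexity. In §3 we perturb Hitchin's equations by a quadratic term of size $e^{-\tau}$, and we show:

**Theorem** (Theorems 3.6, 4.1 and 4.2). *The perturbed equation has a solution $h_\tau$ for every $\tau\geqslant0$, which is the greatest solution of a linear matrix inequality. For a flat or semistable bundle, the associated connections and Higgs fields converge modulo gauge to a solution of Hitchin's equations, with error $O(e^{-\tau/32(r+1)^2})$.*

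In §5 we impose this inequality at the points of a mesh. This gives a semidefinite program of polynomial size whose solutions are exponentially close to $h_\tau$. The algorithm is assembled in §6.

Several ideas have well-known precedents. The path $h_\tau$ is a variant of the continuity method of Uhlenbeck and Yau [UY86], whose perturbation is logarithmic. The passage from Riccati equations to linear matrix inequalities comes from control theory [Wil71]. Perron's method for Hermitian metrics appears in [CS93], and comparison theorems for Hermitian–Yang–Mills tensors in [WYY26, FWYY26]. For the heat flow, convergence to the graded object is due to Wilkin [Wil08]. The role of Gevrey regularity in complexity theory is explained in [KMRZ15].

## 1 Harmonic metrics

We first set up notation that treats both directions of the correspondence at once. Throughout, $X$ is compact and connected, with a conformal metric $\sigma|dz|^2$ and area form $dA=\sigma\,dx\,dy$.

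### 1.1 Flat bundles and Higgs bundles

Let $E\to X$ be a bundle of rank $r$. Either $E$ is flat, and we set $\lambda=1$ and $\theta=0$, or $E$ is holomorphic of degree zero with a Higgs field $\theta\,dz$, and we set $\lambda=0$. A local frame is *admissible* if it is flat, respectively holomorphic. In such a frame put
$$D_1=\partial_{\bar z},\qquad D_2=\lambda\partial_z+\theta .$$
A Hermitian metric $h$ has a matrix $H$. We write $\dagger$ for the conjugate transpose, and $*$ for the $h$-adjoint (the formal adjoint for $dx\,dy$, in the case of differential operators). Define the self-adjoint endomorphism $K=K(h)$ by $\sigma K=\sum_i[D_i,D_i^*]$. Explicitly,
$$\sigma HK=-\ell(H)+\Gamma_1(H)^\dagger H^{-1}\Gamma_1(H)+\Gamma_2(H)^\dagger H^{-1}\Gamma_2(H),\tag{1.1}$$
where
$$\ell(H)=(1+\lambda)H_{z\bar z}+\theta^\dagger H\theta,\qquad \Gamma_1(H)=H_z,\qquad \Gamma_2(H)=\lambda H_{\bar z}+\theta^\dagger H$$
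are linear in $H$. The metric is *harmonic* if $K=0$.

The metric determines a unitary connection $\nabla$ and a field $\Phi\,dz$ by
$$D_1=\nabla_{\bar z}+\lambda\Phi^*,\qquad D_2=\lambda\nabla_z+\Phi .$$
For $\lambda=0$ these are the Chern connection and $\theta$. For $\lambda=1$ we have $\nabla=d+\frac12H^{-1}dH$ and $\Phi=-\frac12H^{-1}H_z$. With $F=[\nabla_z,\nabla_{\bar z}]$, a direct computation gives
$$F+[\Phi,\Phi^*]=(1-\lambda)\sigma K,\qquad \nabla_{\bar z}\Phi=\tfrac{\lambda}{4}\sigma K.\tag{1.2}$$

*Hitchin's equations* require both left-hand sides to vanish. A solution yields a semisimple flat connection $\nabla+\Phi\,dz+\Phi^*d\bar z$ and a polystable Higgs bundle $(\nabla_{\bar z},\Phi)$, and these two objects correspond to each other. A solution *represents* $E$ if its flat connection is isomorphic to the semisimplification of $E$ (for $\lambda=1$), or its Higgs bundle is isomorphic to the Jordan–Hölder graded object $\operatorname{Gr}E$ (for $\lambda=0$). We measure errors by
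$$\operatorname{dist}\big((\nabla,\Phi),(\nabla',\Phi')\big)=\sup_X\sigma^{-1/2}\big(|\nabla_z-\nabla'_z|+|\Phi-\Phi'|\big),$$
where $|\cdot|$ is the Hilbert–Schmidt norm of $h$. We write $\|\cdot\|_2$ for $L^2$ norms and $\|\cdot\|$ for the operator norm of a matrix.

### 1.2 Variational formulas

Write $\Phi=\psi_1+\mathrm i\psi_2$ with $\psi_1,\psi_2$ self-adjoint. For a self-adjoint endomorphism $V$, set
$$LV=\frac{1+\lambda}{\sigma}\Big(-\tfrac14(\nabla_x^2+\nabla_y^2)V+\sum_i[\psi_i,[\psi_i,V]]\Big),$$
$$|\mathbb DV|^2=\frac1\sigma\sum_i|[D_i,V]|^2=\frac{1+\lambda}{\sigma}\big(|\nabla_zV|^2+|[\Phi,V]|^2\big).$$
Then $\int\operatorname{tr}(V\,LV)\,dA=\|\mathbb DV\|_2^2$ and $\int\operatorname{tr}LV\,dA=0$.

**Proposition 1.1.** *The derivative of $HK$ in the direction $HV$ is $H(LV+\frac12\{K,V\})$, where $\{\cdot,\cdot\}$ is the anticommutator.*

*Proof.* The variation of $D_i^*$ is $[D_i^*,V]$, so that of $\sigma K$ is $\sum_i[D_i,[D_i^*,V]]$. Expanding in $\nabla$ and $\Phi$ gives
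$$2\sigma LV=\sum_i\big([D_i,[D_i^*,V]]+[D_i^*,[D_i,V]]\big).$$
By the Jacobi identity, the variation of $K$ is therefore $LV+\frac12[K,V]$. Adding $VK$ gives the result. ∎

**Proposition 1.2** (Chern–Weil formula). *Let $\Pi$ be the orthogonal projection onto a smooth subbundle $S$. Then*
$$\Big|\int\operatorname{tr}(\Pi K)\,dA-(1-\lambda)\pi\deg S\Big|\leqslant\|\mathbb D\Pi\|_2^2 .$$
*If $S$ is invariant under $D_1$ and $D_2$, then $\int\operatorname{tr}(\Pi K)\,dA=(1-\lambda)\pi\deg S+\|\mathbb D\Pi\|_2^2$. In particular $\int\operatorname{tr}K\,dA=0$.*

*Proof.* Write $D=D_i$ in blocks along $S\oplus S^\perp$. Up to sign, $D_{12}$ and $D_{21}$ are the blocks of $[D,\Pi]$, and
$$[D,D^*]_{11}=[D_{11},D_{11}^*]+D_{12}D_{12}^*-D_{21}^*D_{21}.$$
Sum the first term over $i$ and take the trace. For $\lambda=0$ the result is the trace of the curvature of $S$. For $\lambda=1$ it is the divergence $4\operatorname{Re}\partial_{\bar z}\operatorname{tr}\Phi_{11}$. Now integrate, noting that $D_{21}=0$ when $S$ is invariant. ∎

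Given a reference metric $h_0$, *Donaldson's functional* $\mathcal M$ is defined by $\mathcal M(h_0)=0$ and $d\mathcal M(hV)=\int\operatorname{tr}(KV)\,dA$. We put
$$\beta=-\inf\mathcal M\in[0,\infty].$$
Let $\mathcal E(h)=\int|\Phi|^2dx\,dy$. For $\lambda=1$ one has $\mathcal M(h)=4(\mathcal E(h)-\mathcal E(h_0))$, so $\beta\leqslant4\mathcal E(h_0)$. For $\lambda=0$ we use Cardona's theorem [Car12]: the Donaldson functional of a semistable Higgs bundle on a compact Riemann surface is bounded below.

## 2 Presentations

In this section we specify the input and construct a reference metric with controlled derivatives.

### 2.1 Input and running time

**Definition 2.1.** A *presentation of size $M$* of $(X,E)$, where $M\geqslant\max(r,2)$, consists of at most $M$ biholomorphic charts $z_j\colon U_j\to\{|z|<4\}$, with an admissible frame over each. The sets $\{|z_j|<1\}$ must cover $X$. Denote by $v_j$ the fiber coordinates, with $v_k=g_{kj}v_j$. We require
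$$\Big|\frac{dz_k}{dz_j}\Big|,\ \Big|\frac{d^2z_k}{dz_j^2}\Big|,\ \Big\|\frac{dg_{kj}}{dz_j}g_{kj}^{-1}\Big\|,\ \|\theta_j\|\leqslant M,\qquad \|g_{kj}\|\leqslant 2^M .$$

As usual in the complexity theory of real functions [Ko91], the data are supplied by a subroutine. It receives $j$, $k$, a precision $p$, and a point $x$ with rational coordinate $|z_j(x)|\leqslant3$. It returns $p$ digits of $\theta_j(x)$. It also either returns $p$ digits of $z_k(x)$ and $g_{kj}(x)$, or correctly reports that $x\notin\{|z_k|\leqslant2\}$. A call costs $p$ plus the length of the query, and all other costs are bit operations.

**Remark 2.2.** Every pair $(X,E)$ has a presentation. A hyperbolic surface of genus $g$ and injectivity radius $\iota\leqslant1$ has an atlas of size $O(g/\iota^2)$ with Möbius transition maps. For a plane algebraic curve, one can lift a Whitney cover of the complement of the branch points in $\mathbb P^1$, and use a root coordinate over each branch point. The size is then polynomial in the degree and the bit length of the equation.

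From now on, $C$ denotes an absolute constant and $P$ a quantity bounded by a fixed polynomial in $M$. Both may change from line to line.

### 2.2 The reference metric

Write $f\in\mathcal G(R,\Lambda)$ if
$$\|\partial^\alpha f\|\leqslant R\,\Lambda^{|\alpha|}\,|\alpha|!^3\quad\text{for all }\alpha .$$
By the Leibniz rule, a product of elements of $\mathcal G(R,\Lambda)$ and $\mathcal G(R',\Lambda)$ lies in $\mathcal G(3RR',\Lambda)$. First derivatives lie in $\mathcal G(R\Lambda,8\Lambda)$. At a point where $f=1$, the inverse satisfies the bounds of $\mathcal G(1,CR\Lambda)$. If $f$ can be evaluated in polynomial time, then finite differences give $p$ digits of $\partial^\alpha f$ in time polynomial in $p$, $|\alpha|$, $\log R$ and $\log\Lambda$.

Let $\chi(z)=\exp(-1/(4-|z|^2))$ for $|z|<2$, extended by zero, and let $\chi_k=\chi(z_k)$. We choose
$$\sigma|dz|^2=\sum_k\chi_k|dz_k|^2,\qquad h_0=\sum_k\chi_k|v_k|^2 .$$

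**Lemma 2.3.** *The following hold on $\{|z_j|\leqslant 7/2\}$.*

1. *The functions $\chi_k$, $\sigma^{\pm1}$ and $(\sum_k\chi_k)^{-1}$ belong to $\mathcal G(P,P)$, and $2^{-P}\leqslant H_0\leqslant2^P$.*
2. *Make a constant change of frame so that $H_0(x)=1$ at a given point $x$. Then on a disc of radius $1/P$ about $x$ we have $\frac12\leqslant H_0\leqslant2$, and $H_0^{\pm1}$, $\theta$, $K(h_0)$ belong to $\mathcal G(P,P)$.*

*Proof.* Let $y$ be a point where $t=4-|z_k|^2$ is positive. A disc of radius $1/P$ about $y$ lies in $U_k$. Cauchy's estimate on a complex polydisc of radius $t^2/P$ gives, with $n=|\alpha|$,
$$|\partial^\alpha\chi_k|\leqslant e\,n!\,(P/t^2)^n e^{-1/t}.$$
If $t<1/(8M)$, then $t^{-2n}e^{-1/t}\leqslant16^nn!^2e^{-4M}$. So in all cases
$$|\partial^\alpha\chi_k|\leqslant e\,P^nn!^3(\chi_k+e^{-4M}).$$
Since $\sum_k\chi_k\geqslant e^{-1/3}$, the first assertion follows.

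For the second, recall that $H_0=\sum_k\chi_kg_{kj}^\dagger g_{kj}$. The holomorphic function $g_{kj}\,g_{kj}(y)^{-1}$ is bounded by $e$ on a disc of radius $1/P$ about $y$. Moreover $(\chi_k+e^{-4M})g_{kj}^\dagger g_{kj}\leqslant3H_0$. The Leibniz rule therefore yields, at every point,
$$\|H_0^{-1/2}(\partial^\alpha H_0)H_0^{-1/2}\|\leqslant P^{n+1}n!^3 .$$
The case $n=1$ shows that $H_0$ varies by a factor of at most $2$ on discs of radius $1/P$. This gives the bounds on $H_0^{\pm1}$. Finally $\theta$ is holomorphic and its $h_0$-operator norm is at most $M^2$. Cauchy's estimate bounds its derivatives, and (1.1) bounds those of $K(h_0)$. ∎

By chaining charts, we see that the area, the diameter and the Poincaré constant of $X$ are at most $P$. Also $\mathcal E(h_0)\leqslant P$, so that **$\beta\leqslant P$ for every flat bundle**.

## 3 Convexity of Hitchin's equations

In §3.1 we introduce the perturbed equation and its linear matrix inequality. We estimate its solutions in §3.2 and prove their existence in §3.3.

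### 3.1 A Riccati equation

Fix an integer $\kappa\leqslant P$ with $\kappa\geqslant1+2\sup|K(h_0)|$, and set
$$A=\kappa H_0^{-1},\qquad B=\kappa H_0+H_0K(h_0).$$
Thus $\frac\kappa2H_0\leqslant B\leqslant\frac{3\kappa}2H_0$. For $\tau\geqslant0$ and $\varepsilon=e^{-\tau}$, consider the *Riccati equation*
$$\mathcal R_\tau(h):=HK(h)+\varepsilon(HAH-B)=0.\tag{3.1}$$
It is solved by $h_0$ at $\tau=0$. In terms of the positive $h$-self-adjoint endomorphisms
$$a=\varepsilon AH,\qquad b=\varepsilon H^{-1}B,$$
it reads $K=b-a$. By Proposition 1.1, the derivative of $\mathcal R_\tau$ at a solution, in the direction $HU$, is $H\mathcal LU$, where
$$\mathcal LU=LU+\tfrac12\{a+b,U\}.$$
The operator $\mathcal L$ is elliptic, self-adjoint and positive, hence invertible.

**Lemma 3.1.** *If $U$ is self-adjoint and $\mathcal LU\geqslant0$, then $U\geqslant0$.*

*Proof.* Suppose that the least eigenvalue of $U$ has a negative minimum $\mu$, attained with a unit eigenvector $v$. Extending $v$ by radial parallel transport shows that $\langle v,(\nabla_x^2U+\nabla_y^2U)v\rangle\geqslant0$. Moreover
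$$\langle v,[\psi_i,[\psi_i,U]]v\rangle=2\langle\psi_iv,(\mu-U)\psi_iv\rangle\leqslant0 .$$
Hence $\langle v,(\mathcal LU)v\rangle\leqslant\mu\langle v,(a+b)v\rangle<0$, a contradiction. ∎

For any Hermitian form $h$, positive or not, define
$$\mathcal N_\tau(h)=\begin{pmatrix}\ell(H)+\varepsilon\sigma B&\Gamma_1(H)^\dagger&\Gamma_2(H)^\dagger&H\\ \Gamma_1(H)&H&0&0\\ \Gamma_2(H)&0&H&0\\ H&0&0&(\varepsilon\sigma A)^{-1}\end{pmatrix}.$$
This matrix is **affine** in $h$.

**Lemma 3.2.** *For $h>0$, the inequalities $\mathcal R_\tau(h)\leqslant0$ and $\mathcal N_\tau(h)\geqslant0$ are equivalent. Moreover, let $h_\tau$ solve (3.1), and let $Y$ be the block column with entries*
$$1,\quad -H_\tau^{-1}\Gamma_1(H_\tau),\quad -H_\tau^{-1}\Gamma_2(H_\tau),\quad -\varepsilon\sigma AH_\tau .$$
*Then every Hermitian form $h=h_\tau(1+U)$ satisfies*
$$Y^\dagger\mathcal N_\tau(h)Y=-\sigma H_\tau\,\mathcal LU.\tag{3.2}$$

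*Proof.* By (1.1), the Schur complement of the last three blocks is $-\sigma\mathcal R_\tau(h)$. This gives the first claim. Completing the square gives $Y^\dagger\mathcal N_\tau(h)Y\geqslant-\sigma\mathcal R_\tau(h)$ for $h>0$, with equality at $h_\tau$. The two sides therefore have the same derivative at $h_\tau$. The left-hand side is affine and vanishes at $h_\tau$, whence (3.2). ∎

By the implicit function theorem, $h_0$ extends to a smooth path of solutions $h_\tau$ on a maximal interval $[0,T)$. Put
$$V=h_\tau^{-1}\partial_\tau h_\tau,\qquad w(\tau)=\int\operatorname{tr}(a+b)\,dA .$$
Since $\int\operatorname{tr}K\,dA=0$, we have $\int\operatorname{tr}a\,dA=\int\operatorname{tr}b\,dA=w/2$.

**Lemma 3.3.** *We have $-1\leqslant V\leqslant1$. Consequently $\varepsilon h_0\leqslant h_\tau\leqslant\varepsilon^{-1}h_0$, and $\kappa\varepsilon^2\leqslant a\leqslant\kappa$ and $b\leqslant2\kappa$. The function $\mathcal M(h_\tau)$ is nonincreasing, $\frac{d}{d\tau}(\mathcal M(h_\tau)+w)=-w$, and*
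$$w\geqslant-\dot w=\|\mathbb DV\|_2^2+\int\operatorname{tr}\big(a(1-V)^2+b(1+V)^2\big)\,dA.\tag{3.3}$$

*Proof.* Differentiating (3.1) gives $\mathcal LV=a-b$. Since $\mathcal L1=a+b$, we get $\mathcal L(1+V)=2a$ and $\mathcal L(1-V)=2b$. Lemma 3.1 then bounds $V$. Next let
$$I=\int\operatorname{tr}((a-b)V)\,dA=\|\mathbb DV\|_2^2+\int\operatorname{tr}((a+b)V^2)\,dA\geqslant0 .$$
We have $\frac d{d\tau}\mathcal M(h_\tau)=-I$. From $\dot a=-a+aV$ and $\dot b=-b-Vb$ we obtain $\dot w=-w+I$. Expanding the right-hand side of (3.3) gives $I+w-2I=w-I$, as required. ∎

### 3.2 A priori estimates

We write $\Theta$ for any quantity at most $2^{P(1+\tau)}$. We stress that $P$ never depends on $\tau$. The basic tool is the gradient estimate for a matrix function $u$ on a disc of radius $s$ centered at $y$:
$$\|du(y)\|\leqslant C\big(s^{-1}\sup\|u\|+s\sup\|\Delta u\|\big).\tag{3.4}$$
It follows from the scalar estimate applied to $\langle v,uv'\rangle$, so $C$ does not depend on $r$.

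**Lemma 3.4.** *Let $u_1,\dots,u_4$ be smooth matrix functions on the closed unit disc, bounded by $C_0\geqslant1$. Suppose that $\Delta u_i$ equals $\partial_zQ_i$ or $\partial_{\bar z}Q_i$. Here the $Q_i$ are fixed noncommutative polynomials of degree at most $5$ in the $u_i$ and in finitely many coefficients belonging to $\mathcal G(1,1)$. Then $u_i\in\mathcal G(C_0,\Lambda)$ on $\{|z|\leqslant\frac12\}$, where $\Lambda$ depends only on $C_0$ and the polynomials.*

*Proof.* In this proof $C$ may depend on $C_0$ and the polynomials. Set
$$[f]_n=n!^{-3}\max_{|\alpha|=n}\sup\,(1-|z|)^n\|\partial^\alpha f\|,\qquad m_n=\max(1,[u_1]_n,\dots,[u_4]_n).$$
Apply (3.4) to derivatives of order $n-1$, with $s=\eta(1-|y|)/n$ and $\eta\leqslant\frac12$. The weights vary by a factor of at most $2$ on this disc, so
$$[u_i]_n\leqslant C(\eta^{-1}m_{n-1}+\eta[Q_i]_n).$$
The Leibniz rule gives
$$[Q_i]_n\leqslant C\sum_{n_1+\dots+n_5=n}\Big(\frac{n_1!\cdots n_5!}{n!}\Big)^2m_{n_1}\cdots m_{n_5},$$
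and the numerical weights have sum at most $3^4$. If $m_l\leqslant C_0\Lambda^l$ for all $l<n$, we deduce
$$m_n\leqslant1+C(\eta^{-1}\Lambda^{n-1}+\eta\Lambda^n+\eta\,m_n).$$
Choosing $\eta$ small and then $\Lambda$ large gives $m_n\leqslant\Lambda^n$. We conclude by induction, and replace $\Lambda$ by $2\Lambda$. ∎

**Proposition 3.5.** *Let $\tau<T$ and $|z_j(x)|\leqslant3$. On a disc of radius $1/P$ about $x$ there is an admissible frame, which we call adapted, in which*
$$\tfrac12\leqslant H_\tau\leqslant2,\qquad H_\tau^{\pm1},\theta,a,b\in\mathcal G(P,P),\qquad\|\partial^\alpha V\|\leqslant C_\alpha P^{|\alpha|}.$$
*The change from this frame to the frame of the presentation belongs to $\mathcal G(\Theta,P)$, as does its inverse. In particular, $H_\tau^{\pm1}\in\mathcal G(\Theta,P)$ in the frames of the presentation.*

*Proof. Step 1: $|\Phi|\leqslant P$.* It suffices to prove this at points with $|z_j|<1$. Commuting derivatives and using (1.2), we find
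$$\partial_z\partial_{\bar z}|\Phi|^2\geqslant|[\Phi,\Phi^*]|^2-(1-\lambda)\sigma|K|\,|[\Phi,\Phi^*]|-\tfrac\lambda2|\nabla_z(\sigma K)|\,|\Phi| .$$
By Lemma 3.3, $|K|\leqslant P$.

Suppose $\lambda=1$. In a flat frame,
$$\partial_za=\varepsilon A_zH-2a\Phi,\qquad\partial_zb=\varepsilon H^{-1}B_z+2\Phi b .$$
By Lemma 2.3, the real first derivatives of $A$ lie between $-PA$ and $PA$, and likewise for $B$. Hence $|\nabla_z(\sigma K)|\leqslant P(1+|\Phi|)$, and $u=1+|\Phi|^2$ satisfies $\Delta u\geqslant-Pu$. Since $\mathcal M(h_\tau)$ is nonincreasing, $\mathcal E(h_\tau)\leqslant\mathcal E(h_0)\leqslant P$. The mean value inequality on a disc of radius $1/P$ now gives $u\leqslant P$.

Suppose $\lambda=0$. The eigenvalues $\mu_i$ of $\Phi=\theta$ are bounded by $M$. Henrici's inequality [Hen62] gives
$$|\Phi|^2\leqslant\sum|\mu_i|^2+r^{3/2}|[\Phi,\Phi^*]| .$$
Thus $u=|\Phi|^2$ satisfies $\Delta u\geqslant u^2/P-P$. Comparison with $P'(4-|z|^2)^{-2}$, for a larger polynomial $P'$, gives $u\leqslant P$ on $\{|z|<1\}$.

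In both cases (1.2) also yields $|F|\leqslant P$.

*Step 2: the frame.* We find a disc of radius $1/P$ and an admissible frame such that, once the disc is rescaled to radius $1$, we have $\frac12\leqslant H\leqslant2$ and $\|dH\|\leqslant C$. If $\lambda=1$, take the flat frame that is orthonormal at $x$, and use $H^{-1}H_z=-2\Phi$.

If $\lambda=0$, rescale so that $|F|\leqslant\eta$ on the unit disc, where $\eta$ is a small absolute constant. In the radial unitary gauge, $\nabla_{\bar z}=\partial_{\bar z}+\xi$ with $\|\xi\|\leqslant C\eta$. The Cauchy transform $\mathcal C$ is bounded on $L^\infty$, so the equation $u=1-\mathcal C(\xi u)$ has a solution with $\|u-1\|\leqslant C\eta$. This is a holomorphic frame. We halve the disc and rescale again. In this frame,
$$\|H-1\|\leqslant C\eta,\qquad\|\Delta H\|\leqslant C(\|dH\|^2+\eta).$$
Let $m$ be the maximum of $(1-|z|)\|dH\|$, attained at $y$. If $m\geqslant1$, apply (3.4) to $H-1$ with $s=c(1-|y|)/m$ and $c\leqslant\frac12$. This gives $1\leqslant C(\eta/c+c)$, which is false when $c$ is small and $\eta\ll c$. So $m<1$, and we halve the disc once more.

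*Step 3: higher derivatives.* Let $G$ be the matrix of the new frame in the frame of Lemma 2.3(2). It is holomorphic, and $\varepsilon\|G^{\pm1}\|^2\leqslant4$ by Lemma 3.3. In the new frame, $\varepsilon A$ and $\varepsilon B$ become
$$\varepsilon G^{-1}A(G^{-1})^\dagger,\qquad\varepsilon G^\dagger BG .$$
By Cauchy's estimate these lie in $\mathcal G(P,P)$ on a smaller disc. So does $\theta$, which is holomorphic and bounded by Step 1.

Shrink the radius by a further factor $P$ and rescale. The rescaled coefficients $\theta$, $\theta^\dagger$, $\varepsilon\sigma A$, $\varepsilon\sigma B$ now belong to $\mathcal G(1,1)$. Equation (3.1) expresses $H_{z\bar z}$ as a polynomial of degree at most $5$ in these coefficients and in $H$, $H^{-1}$, $H_z$, $H_{\bar z}$. Hence Lemma 3.4 applies to the last four functions. Scaling back gives the bounds on $H^{\pm1}$, $a$ and $b$. Those on the change of frame follow from the bound on $G^{\pm1}$.

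Finally, $V$ is bounded and solves $\mathcal LV=a-b$. This is a linear system whose principal part is a scalar multiple of $\Delta$ and whose coefficients lie in $\mathcal G(P,P)$. Rescaling a disc of radius $1/P$ and applying (3.4) inductively, with the same weights as in Lemma 3.4, bounds the derivatives of $V$. ∎

### 3.3 Existence and maximality

**Theorem 3.6.** *The path $h_\tau$ exists for all $\tau\geqslant0$. For each $\tau$, the metric $h_\tau$ is the greatest element of the convex set of smooth Hermitian forms satisfying $\mathcal N_\tau(h)\geqslant0$.*

*Proof.* Suppose that $T$ is finite. By Lemma 3.3, $h_\tau$ converges uniformly to a metric as $\tau\to T$. By Proposition 3.5 the convergence is smooth. The implicit function theorem then extends the path, a contradiction.

If $h=h_\tau(1+U)$ satisfies $\mathcal N_\tau(h)\geqslant0$, then $\mathcal LU\leqslant0$ by (3.2). Thus $U\leqslant0$ by Lemma 3.1. ∎

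## 4 Convergence of the Riccati path

We now show that $w$, which controls the $L^1$ norm of $K(h_\tau)$, decays exponentially. The idea is that slow decay would make $V$ almost parallel. A spectral projection of $V$ would then violate the Chern–Weil formula.

### 4.1 Exponential decay

**Theorem 4.1.** *The function $w$ is nonincreasing, and $\tau\,w(\tau)\leqslant P+\beta$. There is a threshold $w_0$, the inverse of a fixed polynomial in $M$, such that*
$$\dot w\leqslant-\frac{w}{8(r+1)^2}\qquad\text{whenever }w\leqslant w_0 .$$

*Proof.* Monotonicity follows from (3.3). By Lemma 3.3,
$$\tau\,w(\tau)\leqslant\int_0^\tau w\leqslant w(0)+\beta\leqslant P+\beta .$$

By Proposition 3.5, the function $|\mathbb DV|$ is bounded by $P$ and is $P$-Lipschitz. By (3.3), its square has integral at most $w$. Integrating over a disc of radius $\sup|\mathbb DV|/P$ about a maximum point, we obtain
$$\sup|\mathbb DV|\leqslant Pw^{1/4}.\tag{4.1}$$
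Since $\mathbb DV$ controls $\nabla V$, each ordered eigenvalue of $V$ oscillates by at most $Pw^{1/4}$ on $X$. Choose $w_0$ so that, when $w\leqslant w_0$, this oscillation is at most $1/(4(r+1))$ and $(1+4(r+1)^2)w<3$.

Divide $[-\frac12,\frac12]$ into $r+1$ equal intervals. At a base point, one of them has no eigenvalue of $V$ in its interior. The open middle half of that interval then contains no eigenvalue at any point of $X$. Let $\Pi$ be the spectral projection onto the eigenvalues above this gap, and let $S$ be its image.

Apply $[D_i,\cdot]$ to the identity $[\Pi,V]=0$ and read the result in an eigenbasis of $V$. This shows that
$$|\mathbb D\Pi|\leqslant2(r+1)|\mathbb DV| .$$
We also have $|\int\operatorname{tr}(\Pi K)\,dA|\leqslant w$. Proposition 1.2 therefore gives $(1-\lambda)\pi|\deg S|<3$, so the integer $(1-\lambda)\deg S$ vanishes. A second application of Proposition 1.2 gives
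$$\int\operatorname{tr}(\Pi(a-b))\,dA\leqslant4(r+1)^2\|\mathbb DV\|_2^2 .$$

By the position of the gap, $1-\Pi\leqslant4(1-V)^2$ and $\Pi\leqslant4(1+V)^2$. We conclude from (3.3) that
$$\frac w2=\int\operatorname{tr}\big(a(1-\Pi)+\Pi(a-b)+b\,\Pi\big)\,dA\leqslant-4(r+1)^2\,\dot w .\qquad∎$$

### 4.2 The limit

Denote by $(\nabla^h,\Phi^h)$ the pair associated with a metric $h$.

**Theorem 4.2.** *Suppose that $w(\tau_1)\leqslant w_0$, and let $h=h_{\tau_1}$. Then $E$ is flat or semistable. Moreover, there is a solution $(\nabla^\infty,\Phi^\infty)$ of Hitchin's equations on the Hermitian bundle $(E,h)$ that represents $E$ and satisfies*
$$\operatorname{dist}\big((\nabla^h,\Phi^h),(\nabla^\infty,\Phi^\infty)\big)\leqslant P\,w(\tau_1)^{1/4}.$$

*Proof.* Solve $\dot g=\frac12gV$ with $g_{\tau_1}=1$. Then $g_\tau$ is an isometry from $(E,h_\tau)$ to $(E,h)$. The operators $D_i^\tau=g_\tau D_ig_\tau^{-1}$ satisfy
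$$\partial_\tau D_i^\tau=-\tfrac12g_\tau[D_i,V]g_\tau^{-1}.$$
The associated pair on $(E,h)$ is a fixed linear combination of the $D_i^\tau$ and their adjoints. By (4.1) it moves with speed at most $Pw^{1/4}$. By Theorem 4.1 it converges uniformly, and its total displacement is at most $Pw(\tau_1)^{1/4}$.

In adapted frames, interpolate between $\|\mathbb DV\|_2\leqslant w^{1/2}$ and the bounds of Proposition 3.5. This shows that each covariant derivative of $\mathbb DV$ is $O(w^{1/4})$. By induction on the order and Grönwall's lemma, the convergence is therefore smooth. Since $\int|K|\,dA\leqslant w\to0$, the limit solves Hitchin's equations by (1.2).

It remains to identify the limit $E_\infty$. If $\lambda=1$, its monodromy is a limit of conjugates of $\rho$, so it has the same character as $\rho$. Being semisimple, it is the semisimplification of $\rho$.

Let $\lambda=0$. By Proposition 1.2, every invariant subbundle satisfies $\pi\deg S\leqslant w\to0$, so $E$ is semistable. Choose a Jordan–Hölder filtration, with $h_\tau$-orthogonal projections $\Pi_l$. The same proposition gives $\|\mathbb D\Pi_l\|_2^2\leqslant w$. Hence the block diagonal parts of the $D_i^\tau$ along the transported filtration also converge to the operators of $E_\infty$, with coefficients converging in $L^2$. For each $\tau$ these block diagonal parts define a Higgs bundle isomorphic to $\operatorname{Gr}E$.

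Now fix a stable Higgs bundle $S$ of degree zero. Morphisms from $S$ to $E_\infty$ form the kernel of an operator $W^{1,4/3}\to L^{4/3}$, which has finite-dimensional kernel and closed range by ellipticity. As $W^{1,4/3}\subset L^4$, an $L^2$-small change of coefficients is small in operator norm. It therefore cannot increase the dimension of the kernel, and
$$\dim\operatorname{Hom}(S,E_\infty)\geqslant\dim\operatorname{Hom}(S,\operatorname{Gr}E).$$
Both $E_\infty$ and $\operatorname{Gr}E$ are polystable of degree zero and rank $r$. Since $S$ is arbitrary, they are isomorphic. ∎

## 5 Discretization

Fix $\tau\geqslant0$ and a tolerance $0<\delta<1$. We compute $h_\tau$ by a finite semidefinite program. In this section, *polynomial* means polynomial in $M$, $\tau$ and $\log(1/\delta)$. The quantities $\Theta$ do not depend on $\delta$, nor on the parameters $d$ and $m$ below. We take $C^k$ norms in the frames of the presentation, on the discs $\{|z_j|\leqslant2\}$.

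### 5.1 Discrete metrics and meshes

A *discrete metric of degree $d$* is a Hermitian form
$$h_c=\sum_j\chi_j\,v_j^\dagger T_j(z_j)v_j,\qquad T_j(x+\mathrm iy)=\sum_{\nu\in\mathbb Z^2,\ |\nu|\leqslant d}c_{j,\nu}\,e^{\mathrm i\pi(\nu_1x+\nu_2y)/4}.\tag{5.1}$$
Here $|\nu|=|\nu_1|+|\nu_2|$, and the $c_{j,\nu}$ are $r\times r$ matrices with $c_{j,-\nu}=c_{j,\nu}^\dagger$.

If $\|c_{j,\nu}\|\leqslant\Theta(1+|\nu|)^{-6}$, then $\|H_c\|_{C^3}\leqslant\Theta$ independently of $d$. Moreover $H_c\in\mathcal G(\Theta,Pd)$, by Lemma 2.3 and Cauchy's estimate on polydiscs of radius $1/(Pd)$.

The *mesh of order $m$* consists of the points $q=(j,z)$ with $z\in m^{-1}\mathbb Z[\mathrm i]$ and $|z|<2$. They carry the weights $\omega_q=\chi(z)/m^2$, whose sum is at most $P$.

Integration by parts shows that a function $f\in\mathcal G(R,\Lambda)$ supported in $\{|z|\leqslant3\}$ satisfies
$$|\hat f(\xi)|\leqslant CR\exp\big(-(|\xi|/C\Lambda)^{1/3}\big).\tag{5.2}$$
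Note that $dA=\sum_j\chi_j\,dx_j\,dy_j$. Poisson summation and (5.2) thus give the following.

**Lemma 5.1.** *Let $f$ be a function on $X$ that belongs to $\mathcal G(R,\Lambda)$ on each disc $\{|z_j|\leqslant2\}$. Then $|\sum_q\omega_qf(q)-\int f\,dA|\leqslant\delta$ as soon as $m$ exceeds a fixed polynomial in $M$, $\Lambda$ and $\log(R/\delta)$.*

### 5.2 The semidefinite program

Fix a sufficiently large integer $\Theta_0\leqslant2^{P(1+\tau)}$. The unknowns of the program $\mathrm{SDP}(\delta)$ are the $c_{j,\nu}$ and one Hermitian matrix $Z_q$ for each mesh point. The constraints are as follows.

- **(S1)** The real coordinates of $c_{j,\nu}$ are at most $\Theta_0(1+|\nu|)^{-6}$ in absolute value, and those of $Z_q$ are at most $\Theta_0$.
- **(S2)** $\mathcal N_\tau(h_c)(q)\geqslant-\delta$ for every $q$.
- **(S3)** $\begin{pmatrix}H_c(q)&1\\1&Z_q\end{pmatrix}\geqslant-\delta$ for every $q$.
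- **(S4)** $\sum_q\omega_q\operatorname{tr}(AH_c-Z_qB)(q)\geqslant-\delta$.

**Theorem 5.2.** *For suitable polynomial $d$ and $m$, the solution set of $\mathrm{SDP}(\delta)$ contains a ball of radius $2^{-\text{polynomial}}$. Moreover, every solution of $\mathrm{SDP}(3\delta)$ satisfies*
$$\|H_c-H_\tau\|_{C^2}\leqslant\Theta\,\delta^{1/8}.$$

*Proof. Feasibility.* Take a cutoff $\tilde\chi\in\mathcal G(C,C)$ that equals $1$ on $\{|z|\leqslant2\}$ and is supported in $\{|z|\leqslant3\}$. In the $j$-th chart and frame, put $f_j=\tilde\chi H_\tau/\sum_k\chi_k$. Then
$$h_\tau=\sum_j\chi_jv_j^\dagger f_jv_j,$$
and $f_j\in\mathcal G(\Theta,P)$ by Proposition 3.5. Let $T_j$ be the Fourier series of $f_j$ on $[-4,4]^2$ truncated at degree $d$, and let $Z_q=H_\tau^{-1}(q)$.

By (5.2), condition (S1) holds with $\Theta_0/2$ in place of $\Theta_0$, provided $\Theta_0$ is large enough. Also, for any prescribed $\Theta$, a polynomial degree $d$ makes $\|H_c-H_\tau\|_{C^2}\leqslant\delta/\Theta$. The exact metric $h_\tau$ satisfies (S2) and (S3) with zero tolerance, and
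$$\int\operatorname{tr}(AH_\tau-H_\tau^{-1}B)\,dA=-\varepsilon^{-1}\int\operatorname{tr}K\,dA=0 .$$
By Lemma 5.1, for polynomial $m$ our point therefore satisfies (S2)–(S4) with tolerance $\delta/2$. The constraints are affine with coefficients at most $2^{\text{polynomial}}$, which gives the ball.

*Accuracy.* Take a solution of $\mathrm{SDP}(3\delta)$, and write $h_c=h_\tau(1+U)$ and $W=\mathcal LU$. By (S1) we have $\sup|W|\leqslant\Theta$. The functions
$$\operatorname{tr}(a-b),\qquad\operatorname{tr}((a+b)U),\qquad\operatorname{tr}W,\qquad\operatorname{tr}W^2$$
all belong to $\mathcal G(\Theta d^{C},Pd)$. We take $m$ so large, but still polynomial, that Lemma 5.1 applies to them.

By (S2) and (3.2),
$$W(q)\leqslant\Theta\delta\quad\text{for every }q.\tag{5.3}$$
Testing (S3) on the block column $(H_\tau^{-1},-1)$ gives $Z_q\geqslant(1-U)H_\tau^{-1}-\Theta\delta$. Inserting this in (S4), we find
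$$\sum_q\omega_q\operatorname{tr}\big(a-b+(a+b)U\big)(q)\geqslant-\Theta\delta .$$
Now $\int\operatorname{tr}(a-b)\,dA=0$ and $\int\operatorname{tr}((a+b)U)\,dA=\int\operatorname{tr}W\,dA$. Passing from sums to integrals and back, we obtain
$$\sum_q\omega_q\operatorname{tr}W(q)\geqslant-\Theta\delta .$$
Together with (5.3), this yields $\sum_q\omega_q|W(q)|\leqslant\Theta\delta$. Since $|W|\leqslant\Theta$, it follows that $\sum_q\omega_q\operatorname{tr}W(q)^2\leqslant\Theta\delta$, and hence $\|W\|_2^2\leqslant\Theta\delta$.

As $a\geqslant\kappa\varepsilon^2$, the spectrum of $\mathcal L$ is bounded below by $\varepsilon^2$. So $\|U\|_2\leqslant\Theta\delta^{1/2}$. Finally $\|H_c-H_\tau\|_{C^3}\leqslant\Theta$, and we conclude with the interpolation inequality $\|u\|_{C^2}\leqslant C\|u\|_2^{1/4}\|u\|_{C^3}^{3/4}$. ∎

**Corollary 5.3.** *A discrete metric with rational coefficients and $\|H_c-H_\tau\|_{C^2}\leqslant2^{-p}$ can be computed in time polynomial in $M$, $\tau$ and $p$.*

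*Proof.* Choose $\delta$ with $\Theta\delta^{1/8}\leqslant2^{-p}$. Compute the coefficients of $\mathrm{SDP}(2\delta)$ to polynomially many digits, so that rounding changes (S2)–(S4) by at most $\delta$ on the box (S1). The rounded solution set contains that of $\mathrm{SDP}(\delta)$ and is contained in that of $\mathrm{SDP}(3\delta)$.

This set has a polynomial time separation procedure, by symmetric Gaussian elimination. It contains a ball of radius $2^{-\text{polynomial}}$ and lies in one of radius $2^{\text{polynomial}}$, in a space of polynomial dimension. Under these conditions, the ellipsoid method finds a point of the set in polynomial time [GLS88, Theorem 3.2.1]. ∎

## 6 The algorithm

### 6.1 Solutions of Hitchin's equations

**Theorem 6.1.** *There is a deterministic algorithm with the following properties. Its input is an integer $N$ and a presentation of size $M$ of a flat bundle, or of a Higgs bundle of degree zero.*

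1. *It halts if and only if the bundle is flat or semistable.*
2. *Its running time is then polynomial in $M$, $N$ and $\beta$. For flat bundles it is polynomial in $M$ and $N$.*
3. *It returns a positive metric $h$ of the form (5.1) with rational coefficients. There is a solution $(\nabla^\infty,\Phi^\infty)$ of Hitchin's equations on $(E,h)$ that represents $E$ and satisfies*
$$\operatorname{dist}\big((\nabla^h,\Phi^h),(\nabla^\infty,\Phi^\infty)\big)\leqslant2^{-N}.$$

*Proof.* Choose $w_N=2^{-4N}/P\leqslant w_0$ so that the bound in Theorem 4.2 is at most $2^{-N-1}$ when $w\leqslant w_N$.

*Step 1: Choose $\tau$.* For $\tau=1,2,\dots$, compute
$$w(\tau)=2\varepsilon\int\operatorname{tr}(AH_\tau)\,dA$$
with error at most $w_N/4$, using Corollary 5.3 and Lemma 5.1. Stop when the computed value is at most $3w_N/4$.

*Step 2: Compute the metric.* For this $\tau$, return a discrete metric $h$ with $\|H-H_\tau\|_{C^2}\leqslant2^{-N}/\Theta$, for a sufficiently large $\Theta$.

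If Step 1 stops, then $w(\tau)\leqslant w_N$ and Theorem 4.2 applies. Conversely, if $E$ is flat or semistable, then $\beta$ is finite. By Theorem 4.1, Step 1 then stops at some $\tau\leqslant P(1+\beta+N)$. This proves (1) and (2), since $\beta\leqslant P$ for flat bundles.

The isometry $(h_\tau^{-1}h)^{1/2}\colon(E,h)\to(E,h_\tau)$ is $C^1$-close to the identity. Pulling back the solution of Theorem 4.2 by it proves (3). ∎

For a flat bundle, $(\nabla^h_{\bar z},\Phi^h)$ thus approximates the corresponding Higgs bundle. Since $|\Phi^h|\leqslant P$, we also obtain, in polynomial time, $N$ digits of the Hitchin invariants $\operatorname{tr}\Phi^k$ for $k\leqslant r$ and of the energy density at any given point.

### 6.2 Equivariant harmonic maps

Theorem 6.1 determines the solution up to gauge. We next recover the harmonic map for $\rho$ itself.

**Corollary 6.2.** *Let $E$ be flat with monodromy $\rho$, and assume one of the following.*

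1. *$\rho$ is semisimple, and the transition matrices have entries in $\mathbb Q(\mathrm i)$ of bit length at most $M$.*
2. *The transition matrices lie in $\mathrm{SL}_2(\mathbb R)$, and $\rho$ is Fuchsian.*

*Then one can compute, in time polynomial in $M$ and $N$, a metric $h$ such that $\sup|\log(h^{-1}h_*)|\leqslant2^{-N}$ for some harmonic metric $h_*$ on $E$.*

*Proof.* The group $\pi_1(X,x_0)$ is generated by loops of length at most $P$. The semisimple algebra $\mathcal A$ spanned by the image of $\rho$ is spanned by words of length at most $r^2$ in these loops. So it has a basis $e_i=\rho(\gamma_i)$ with $\gamma_i$ of length at most $P$. Each $e_i$ is a product of at most $P$ transition matrices.

Being semisimple, $\mathcal A$ has a separability element. That is, there are numbers $s_{ij}$ with
$$\sum s_{ij}e_ie_j=1,\qquad\sum s_{ij}\,ue_i\otimes e_j=\sum s_{ij}\,e_i\otimes e_ju\quad(u\in\mathcal A).\tag{6.1}$$
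We claim that one can take $|s_{ij}|\leqslant2^P$.

In case (1), this follows from Cramer's rule, because (6.1) is a solvable linear system over $\mathbb Q(\mathrm i)$ of bit length at most $P$. In case (2), take noncommuting generators with images $u,u'$, and use the basis $1,u,u',uu'$. These generators uniformize a one-holed torus or a pair of pants, so the trace $t$ of their commutator satisfies $t\leqslant-2$ or $t\geqslant18$. The Gram matrix $(\operatorname{tr}e_ie_j)$ has determinant $-(t-2)^2$, and half its inverse solves (6.1). This proves the claim.

Now choose $\tau$ as in Step 1 with precision $N'$. Let $\rho'$ be the monodromy of the limit connection on $(E,h_\tau)$. It is isomorphic to $\rho$. Since $|\Phi|\leqslant P$, parallel transport along paths of length at most $P$ has $h_\tau$-norm at most $2^P$. By Grönwall's lemma, the transports of the two connections along such paths differ by at most $2^{P-N'}$. By (6.1), the operator
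$$J=\sum s_{ij}\,\rho'(\gamma_i)\rho(\gamma_j)$$
intertwines $\rho$ with $\rho'$, and $|J-1|\leqslant2^{P-N'}$.

Extend $J$ to an isomorphism of flat bundles. Since $X$ has diameter at most $P$, it stays within $2^{P-N'}$ of the identity. The metric $h_*=J^*h_\tau$ is harmonic on $E$. It suffices to take $N'=N+P$ and to apply Corollary 5.3. ∎

In case (2), the matrix $\operatorname{Re}H$, normalized to have determinant $1$, approximates the equivariant harmonic map to the hyperbolic plane.

### 6.3 Monodromy and Hitchin representations

We call a loop *polygonal* if it consists of at most $M$ straight segments, each lying in a disc $\{|z_j|\leqslant2\}$, and each vertex is given by a rational coordinate in such a disc.

**Corollary 6.3.** *Given a semistable Higgs bundle of degree zero and at most $M$ polygonal loops $\gamma_i$ with a common base point, one can compute matrices within $2^{-N}$ of the $\rho(\gamma_i)$. Here $\rho$ is a representation in the conjugacy class corresponding to $\operatorname{Gr}E$. The running time is polynomial in $M$, $N$ and $\beta$.*

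*Proof.* Choose $\tau$ as in Step 1 with precision $N+P$, and use an $h_\tau$-orthonormal basis at the base point. By Grönwall's lemma as above, it suffices to compute the parallel transport of the connection $\nabla+\Phi\,dz+\Phi^*d\bar z$ of $h_\tau$.

In an adapted frame, the connection matrix lies in $\mathcal G(P,P)$. Differentiating the transport equation inductively, we see that the transport matrix along a segment lies in $\mathcal G(\Theta,P)$. The same then holds in the frames of the presentation. Hence Taylor's method of order $p$, with step $1/(Pp^2)$, has local error at most $\Theta2^{-p}$.

There are polynomially many steps, and local errors are propagated by exact transports, whose norms are at most $\Theta$. So it is enough to take $p=N+P(1+\tau)$. The Taylor coefficients are computed from derivatives of $H_\tau$ and $\theta$ of order at most $p+1$. Corollary 5.3 and finite differences provide these to polynomially many digits. ∎

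It remains to bound $\beta$ on the Hitchin section [Hit92]. Let $X$ have genus $g\geqslant2$ and canonical bundle $\mathcal K$, with a chosen square root. Put
$$L_i=\mathcal K^{(r+1-2i)/2},\qquad E=L_1\oplus\dots\oplus L_r .$$
The Higgs field has the identity maps $L_i\to L_{i+1}\otimes\mathcal K$ just below the diagonal, and the differentials $q_2,\dots,q_r$ in the last column, where $q_k$ maps $L_r$ to $L_{r+1-k}\otimes\mathcal K$.

Suppose that the atlas has size $M\geqslant r$, and that $\mathcal K^{1/2}$ and the $q_k$ are supplied by subroutines, with $|q_k|\leqslant M$ in the charts. The frames given by powers of $dz_j$ then form a presentation of size at most $P$.

**Proposition 6.4.** *For this presentation, $\beta\leqslant P$.*

*Proof.* The metric $h_0$ is diagonal. Given any metric $h$, let $e^{u_i}h_0$ be the metric it induces on $L_i$, viewed as a graded piece of the holomorphic filtration by the $L_1\oplus\dots\oplus L_i$. Let $\bar u_i$ be the mean of $u_i$.

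We have $\mathcal M(h)=\mathcal M_E(h)+\mathcal E(h)-\mathcal E(h_0)$, where $\mathcal M_E$ is the functional of $E$ with zero Higgs field. Recall Donaldson's formula for an extension [Don85; Kob87, §VI.10]. It says that the functional is the sum of those of the subbundle and the quotient, plus the change in the squared $L^2$ norm of the second fundamental form. These forms vanish for $h_0$, so
$$\mathcal M_E(h)\geqslant\sum_i\Big(\tfrac12\int|\partial_zu_i|^2dx\,dy+\int K(L_i,h_0)\,u_i\,dA\Big)\geqslant\pi\sum_i\deg(L_i)\,\bar u_i-P .$$
The last step uses the Poincaré inequality.

Keeping only the subdiagonal entries of $\Phi$ in an orthonormal basis adapted to the filtration, and using Jensen's inequality, we get
$$\mathcal E(h)\geqslant2^{-P}\sum_{i<r}e^{t_i},\qquad t_i=\bar u_{i+1}-\bar u_i .$$
Summation by parts gives $\sum_i\deg(L_i)\bar u_i=-\sum_{i<r}d_it_i$, where $d_i=(g-1)i(r-i)$ lies in $[0,P]$. Each function $2^{-P}e^t-\pi d_it$ is bounded below by $-P$. Hence $\mathcal M(h)\geqslant-P$. ∎

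Combining this with Corollary 6.3, we obtain:

**Corollary 6.5.** *The monodromy of the Hitchin representation associated with $(X,q_2,\dots,q_r)$, along at most $M$ polygonal loops, can be computed up to simultaneous conjugation with error $2^{-N}$, in time polynomial in $M$ and $N$.*
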